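# A short proof that a transcendence basis does not well-order the reals

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of the theorem of Horowitz and Shelah that, if $ZFC$ is consistent, then so is $ZF+DC$ together with the statement that the reals have a transcendence basis but cannot be well-ordered. The model is obtained by adding Cohen reals and then forcing with the algebraically independent sets of size less than the continuum.

## Introduction

From a well-ordering of the reals one builds Vitali sets, Hamel bases and transcendence bases by transfinite recursion. For each of these objects, one can ask whether the well-ordering can be recovered from it, in $ZF$ or in $ZF+DC$. For Hamel bases it cannot:

**Theorem ([BSWY]):** The Cohen–Halpern–Lévy model, in which the reals cannot be well-ordered, contains a Hamel basis.

**Theorem ([SWY], [BCSWY]):** If $ZFC$ is consistent, then there is a model of $ZF+DC$ with a Hamel basis and no well-ordering of the reals.

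Larson and Zapletal raised the corresponding problem for algebraic independence.

**Question (see [HwSh]):** If $\mathbb R$ has a transcendence basis over $\mathbb Q$, must $\mathbb R$ be well-orderable?

Horowitz and Shelah [HwSh] showed that it need not be. Assuming an inaccessible cardinal, this also follows from the theory of balanced forcing in [LaZa]. Schilhan [Sc], using Sacks forcing and no large cardinals, derived it from a general theorem on maximal independent sets in projective hypergraphs. This note gives a direct proof.

**Main result:** If $ZFC$ is consistent, then so is $ZF+DC+$ "$\mathbb R$ has a transcendence basis over $\mathbb Q$" $+$ "$\mathbb R$ cannot be well-ordered".

As in [HwSh], the construction also gives $DC_\mu$ for a ground model cardinal $\mu$ as large as we wish.

We fix $\mu=\mu^{\aleph_0}$, add $\mu^+$ Cohen reals, and force with the algebraically independent sets of at most $\mu$ reals. This forcing is closed under unions of short chains. It is also ordinal definable, so permuting the Cohen coordinates does not affect it. The size bound lets a single condition contain a transcendence basis for all the reals added by $\mu$ coordinates. (Countable conditions are too small for this; compare [BCSWY, Corollary 4.11].)

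In [HwSh], each condition carries a ccc forcing that forces $MA_{\aleph_1}$ together with a set of names, and these forcings have to be amalgamated. The algebraic step there uses a tree construction, Borel functions and a countable elementary submodel. None of this is needed here. Our conditions are just sets of reals, and the algebraic step consists of taking the limit of one Cauchy sequence.

Several ideas come from earlier work. The plan of adding reals, adding a basis by a closed forcing, and comparing two mutually generic copies of a condition is that of [SWY] and [BCSWY]; see also [Fa] and [LaSh]. In those papers the conditions are tied to inner models or to names. Claim 6 below is a form of the main amalgamation claim of [HwSh], and our last two steps follow the outline of that paper. Pulling a relation between mutually generic extensions back to the ground model is a recurring device in [LaZa], and related facts about Cohen extensions appear in [FaSc]. The simplification lies in the choice of the forcing and in the proof of Claim 6.

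No result of these papers is used below. We need only elementary field theory and the basic facts about forcing and ordinal definability in [Je, Chapters 13–15].

## Proof of the main result

Algebraic independence is over $\mathbb Q$ unless another field is named. In all our forcing notions, a condition is strengthened by enlarging it.

**Hypothesis 1:** $V$ is a model of $ZFC$, and $\mu$ is an infinite cardinal of $V$ with $\mu^{\aleph_0}=\mu$. For example, take $\mu=2^{\aleph_0}$.

**Definition 2:** a. $\mathrm{Fn}(X)$ is the Cohen forcing of finite partial functions from $X$ to $2$. Let $G:\mu^+\to 2$ be $\mathrm{Fn}(\mu^+)$-generic over $V$, and let $W=V[G]$.

b. A set $X\subseteq\mu^+$ is *small* if $X\in V$ and $|X|\le\mu$. For small $X$, let $W_X=V[G\restriction X]$, and let $\mathbb R_X$ be the field of reals of $W_X$.

**Definition 3:** In $W$, let $\mathbb P$ be the set of all algebraically independent $p\subseteq\mathbb R$ with $|p|\le\mu$, ordered by inclusion. Let $H\subseteq \mathbb P$ be generic over $W$, let $B=\bigcup H$, and let $\dot B$ be the canonical name for $B$.

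**Claim 4:** a. In $W$, $|\mathbb R_X|\le\mu<|\mathbb R|$ for every small $X$.

b. In $W$, each function from $\mu$ to $Ord$, and each set of at most $\mu$ reals, belongs to $W_X$ for some small $X$.

c. $\mathbb P$ adds no functions from $\mu$ to $Ord$. In particular, it adds no reals and preserves the cardinals $\le\mu^+$.

d. In $W[H]$, $B$ is a transcendence basis of $\mathbb R$.

**Proof:** a. Cohen forcing is ccc, so it preserves cardinals, and there are at most $\mu^{\aleph_0}=\mu$ nice $\mathrm{Fn}(X)$-names for reals. On the other hand, $G$ adds $\mu^+$ distinct reals.

b. Given a name for a function from $\mu$ to $Ord$, choose in $V$, for each $i<\mu$, a maximal antichain deciding its value at $i$. These antichains are countable, so the union $X$ of the domains of their members is small, and the function belongs to $W_X$. A set of at most $\mu$ reals is coded by such a function.

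c. The union of a chain of at most $\mu$ conditions is a condition.

d. $B$ is algebraically independent because $H$ is directed. If $p\in\mathbb P$ and a real $x$ is not algebraic over $\mathbb Q(p)$, then $p\cup\{x\}\in\mathbb P$. So by density every real of $W$ is algebraic over $\mathbb Q(B)$, and by (c) there are no other reals. $\square$

**Definition/Observation 5:** In $W[H]$, let $D$ be the class of sets definable from $B$ and some function $z:\mu\to Ord$. Let $N$ be the class of sets hereditarily in $D$. Then $N$ satisfies $ZF+DC_\mu$, hence $DC$. It contains all the reals of $W[H]$, and $B$ is a transcendence basis of $\mathbb R$ in $N$.

**Proof:** By the usual argument for $HOD$, $N$ is a transitive model of $ZF$. Every real is coded by a sequence of ordinals, so $N$ contains every real and also $B$. By Claim 4(d), $B$ is a transcendence basis in $N$.

Given a $\mu$-sequence of elements of $N$ in $W[H]$, choose for each term a formula, a parameter $z$, and a level of the cumulative hierarchy in which they define that term from $B$. One function from $\mu$ to $Ord$ codes all these choices, so the sequence belongs to $N$. Thus $N$ is closed under $\mu$-sequences, and it inherits $DC_\mu$ from $W[H]$. $\square$

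It remains to show that $N$ has no well-ordering of the reals. For this we need a criterion for two conditions to be compatible.

**Amalgamation claim 6:** Let $X$ and $Y$ be small, and let $S=X\cap Y$. If $A\subseteq\mathbb R_X$ is algebraically independent over $\mathbb R_S$, then it is algebraically independent over $\mathbb R_Y$.

**Proof:** Suppose that a nonzero polynomial over $\mathbb R_Y$ vanishes at a tuple of distinct elements of $A$. After dividing by a nonzero coefficient, we can write this relation as $\ell(y)=0$, where $y\in(\mathbb R_Y)^n$,
$$\ell(v)=m_0+v_1m_1+\dots+v_nm_n,$$
and $m_0,\dots,m_n\in\mathbb R_X$ are the values of distinct monomials at the tuple. We shall find $a\in(\mathbb R_S)^n$ with $\ell(a)=0$. Since the coefficient of the first monomial is still $1$, this contradicts the assumption on $A$.

By the product lemma, $h=G\restriction(Y\setminus X)$ is $\mathrm{Fn}(Y\setminus X)$-generic over $W_X$, and $W_Y=W_S[h]$. So there is a name $\dot y\in W_S$ for an element of $\mathbb R^n$ whose value under $h$ is $y$. The coefficients of $\ell$ lie in $W_X$, so some $t_0\in\mathrm{Fn}(Y\setminus X)$ forces over $W_X$ that $\ell(\dot y)=0$.

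Working in $W_S$, choose conditions $t_0\subseteq t_1\subseteq t_2\subseteq\cdots$ in $\mathrm{Fn}(Y\setminus X)$ and points $a_k\in\mathbb Q^n$ such that
$$t_k\Vdash\|\dot y-a_k\|_\infty<1/k\qquad(k\ge1).$$
The $t_k$ need not agree with $h$. They force the same estimates over $W_X$, since a filter generic over $W_X$ is also generic over $W_S$. It follows that, for $1\le k\le j$,
$$\|a_k-a_j\|_\infty<\frac2k\qquad\text{and}\qquad|\ell(a_k)|\le\frac{|m_1|+\dots+|m_n|}{k}.$$
Indeed, $t_j$ forces both inequalities over $W_X$, and they mention only elements of $W_X$.

The sequence $(a_k)$ belongs to $W_S$. By the first inequality it converges to some $a\in(\mathbb R_S)^n$, and by the second, $\ell(a)=0$. $\square$

**Conclusion 7:** Let $X,Y,S$ be as in Claim 6, and let $p$ be a transcendence basis of $\mathbb R_S$. If $q,q'\in\mathbb P$ satisfy $p\subseteq q\subseteq\mathbb R_X$ and $p\subseteq q'\subseteq\mathbb R_Y$, then $q\cup q'\in\mathbb P$.

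**Proof:** The set $q\setminus p$ is algebraically independent over $\mathbb Q(p)$, hence over its algebraic extension $\mathbb R_S$, hence over $\mathbb R_Y$ by Claim 6. Since $q'$ is an algebraically independent subset of $\mathbb R_Y$, the set $(q\setminus p)\cup q'=q\cup q'$ is algebraically independent. Its size is at most $\mu$. $\square$

Together with Observation 5, the next claim gives the main result.

**Claim 8:** In $N$, the reals cannot be well-ordered.

**Proof:** Otherwise $N$ contains an injection from $\mathbb R$ to $Ord$. By the definition of $N$ and Claim 4(c), there are then a formula $\varphi$, a function $z:\mu\to Ord$ in $W$, and $p_0\in\mathbb P$ such that
$$p_0\Vdash_{\mathbb P}\text{“}\varphi(\cdot,\cdot,z,\dot B)\text{ defines an injection from }\mathbb R\text{ to }Ord\text{”}.$$
From now on we work in $W$.

By Claim 4(b), there is a small $S$ with $p_0,z\in W_S$. Inside $W_S$, extend $p_0$ to a transcendence basis $p$ of $\mathbb R_S$. By Claim 4(a), $p\in\mathbb P$, and there is a real $c$ transcendental over $\mathbb R_S$. Extending $p$ to decide the value of the injection at $c$, we obtain $q$ and an ordinal $\xi$ such that
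$$c\in\mathbb R,\qquad p\subseteq q\in\mathbb P,\qquad q\Vdash_{\mathbb P}\varphi(c,\xi,z,\dot B).\tag{$*$}$$
Choose a small $X\supseteq S$ with $q,c\in W_X$.

Since $\mathbb P$ and $\dot B$ are definable in $W$ from $\mu$, the only parameters of $(*)$ are $p,z,q,c$ and the ordinals $\mu,\xi$. Fix in $V$ some $\mathrm{Fn}(S)$-names for $p,z$ and $\mathrm{Fn}(X)$-names for $q,c$. Some finite $s\subseteq G$ forces, in $\mathrm{Fn}(\mu^+)$, that $(*)$ holds of these names. We may assume that $\mathrm{dom}(s)\subseteq S$, because adding finitely many coordinates to $S$ and $X$ changes neither $W_S$ nor $W_X$.

As $|X|\le\mu$, there is a permutation $\pi\in V$ of $\mu^+$ that fixes $S$ pointwise and for which $Y=\pi[X]$ satisfies $X\cap Y=S$. Then $G'=G\circ\pi$ is generic over $V$, and
$$V[G']=W,\qquad s\subseteq G'\restriction S=G\restriction S,\qquad V[G'\restriction X]=W_Y.$$
Under $G'$, therefore, the names for $p,z$ keep their values, while the names for $q,c$ take values $q',c'\in W_Y$. Since $s\subseteq G'$ and $V[G']=W$, the statement $(*)$ holds in $W$ with $q',c'$ in place of $q,c$.

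By Claim 6, $c$ is transcendental over $\mathbb R_Y$, so $c\ne c'$. By Conclusion 7, $q\cup q'$ is a condition. It extends $p_0$ and forces both $\varphi(c,\xi,z,\dot B)$ and $\varphi(c',\xi,z,\dot B)$. This is impossible, as $p_0$ forces that $\varphi$ defines an injection. $\square$
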